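\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ber}{\operatorname{Bernoulli}}
\newcommand{\cart}{\mathbin{\square}}

\title{Sparse percolation obstructs invariant monotone coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mester's theorem that two invariant random subsets of a Cayley graph can admit a monotone coupling without admitting one that is also invariant. The proof is an inclusion--exclusion on a single edge followed by a union bound. It works already on the $3$-regular tree, and the smaller of the two sets is i.i.d.
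\end{abstract}

\section{Introduction}\label{s.intro}

A random set of vertices of a graph $G=(V,E)$ is the same thing as a random $\{0,1\}$-labeling of $V$, and we pass freely between the two descriptions. Suppose that $G$ is a right Cayley graph of a group $\Gamma$, so that $\Gamma$ acts on $G$ by left multiplication. A random labeling, with any label set, is called \emph{invariant} when this action preserves its law. The basic examples are the percolations $\Ber(V,p)$ and $\Ber(E,p)$, in which the vertices, respectively the edges, are open independently with probability $p$.

This note is about comparing two invariant random sets.

\begin{Definition}
A \emph{coupling} of random sets $X,Y\subset V$ is a random pair $(X^*,Y^*)$ whose components have the laws of $X$ and of $Y$. It is \emph{monotone} if $X^*\subset Y^*$ almost surely. It is \emph{invariant} if the pair is invariant as a $\{0,1\}^2$-labeling.
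\end{Definition}

For instance, deleting each point of a $\Ber(V,p)$ set independently with a fixed probability couples it with a percolation of lower density, and this coupling has both properties.

In other models the second property is much harder to obtain than the first. The wired and free uniform spanning forests always have a monotone coupling \cite{BLPS}. One that is also invariant was found by Bowen \cite{Bowen} for residually amenable groups and by Lyons and Thom \cite{LT} for sofic groups. Invariant monotone couplings are also the hypothesis under which Aldous and Lyons \cite{AL} compare return probabilities in two random environments. The general problem was posed by Lyons and Schramm (see \cite{Mester} and \cite[Question 2.4]{AL}).

\begin{Question}\label{q.main}
If two invariant random subsets of a Cayley graph have a monotone coupling, must they have an invariant monotone coupling?
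\end{Question}

On amenable Cayley graphs they must, by averaging \cite[Proposition 8.6]{AL}. Mester \cite{Mester} found a counterexample on the Cartesian product $T_3\cart C_n$ of the $3$-regular tree and the $n$-cycle, for every $n\ge376$. Here $T_3$ is the Cayley graph of
\[
\Z_2^{*3}=\langle a,b,c\mid a^2,\,b^2,\,c^2\rangle,
\]
and $T_3\cart C_n$ is a Cayley graph of $\Z_2^{*3}\times\Z_n$. We give a simpler proof of his theorem, valid for cycles of every length.

\begin{Theorem}\label{t.main}
For every $n\ge3$, the graph $T_3\cart C_n$ carries two invariant random $\{0,1\}$-labelings that have a monotone coupling but no invariant monotone coupling.
\end{Theorem}

The cycle plays no role in our argument, and the theorem follows at once from the same statement on the tree.

\begin{Lemma}\label{l.tree}
The tree $T_3$ carries two invariant random $\{0,1\}$-labelings that have a monotone coupling but no invariant monotone coupling.
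\end{Lemma}

The two processes we use are not new. They come from an unpublished idea of Lalley, in the form presented in \cite[Section 3]{Mester}; a related construction appears in \cite[Question 2.5]{AL}. In \cite{Mester} they are built from $\Ber(E,p)$ with $p=\frac12$, and for that value Peres showed that an invariant monotone coupling \emph{does} exist \cite[Proposition 3.1]{Mester}. Mester therefore turns to labels that are subsets of a large alphabet. He estimates the probability that no symbols collide in a ball of radius two, builds a mass transport on that event, and finally encodes the alphabet along $C_n$. His is the only earlier proof we know of, and it is the one cited in the later papers \cite{LT,RS}.

Our observation is that the $\{0,1\}$-valued pair is already a counterexample once $p$ is small, and that one- and two-point probabilities suffice to see it. This removes the set-valued labels, the collision-free event and the encoding. The underlying idea, that an invariant rule cannot give every vertex two edges of its own, is the one behind \cite{Mester}.

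Throughout, $o$ denotes the identity element. Its neighbors in $T_3$ are $a$, $b$ and $c$.

\begin{Remark}
Here is the informal reason for taking $p$ small. The larger set will consist of the endpoints of the open edges. These edges are mostly isolated, and there are $\frac32p$ of them per vertex. The smaller set will be i.i.d.\ of density about $2p$, so it rarely contains both ends of an edge. Each of its points thus needs an open edge to itself, which is impossible in an invariant coupling because $2p>\frac32p$.
\end{Remark}

\section{The fixed-root coupling}\label{s.root}

Fix $0<p\le\frac1{26}$, and let
\[
q:=2p-p^2.
\]
Perform $\Ber(E,p)$ percolation on $T_3$, so that $q$ is the probability that at least one of two given edges is open. For $v\ne o$, let $D(v)$ consist of the two edges at $v$ that lead away from $o$, and let $D(o)$ consist of any two fixed edges at $o$. Put
\[
X:=\{v:\text{some edge of $D(v)$ is open}\},\qquad
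Y:=\{v:\text{some edge at $v$ is open}\}.
\]

Since $X\subset Y$, we have a monotone coupling. The set $Y$ is invariant by its definition. The sets $D(v)$ are pairwise disjoint, so $X$ is a $\Ber(V,q)$ percolation and is invariant too.

We record three properties of the separate laws of $X$ and $Y$, with $u$ and $v$ adjacent vertices:
\begin{enumerate}
\item[(i)] every vertex of $Y$ has a neighbor in $Y$;
\item[(ii)] $\P(v\in X)=q$ and $\P(u,v\in X)=q^2$;
\item[(iii)] $\P(u,v\in Y)\le p+q^2$.
\end{enumerate}
The first two are immediate. For the third, if $u,v\in Y$, then either the edge $uv$ is open, or both $u$ and $v$ have an open edge among their two remaining edges. These events have probabilities $p$ and $q^2$.

\section{Sparse labels on $T_3$}\label{s.tree}

The next proposition completes the proof of Lemma~\ref{l.tree}.

\begin{Proposition}\label{p.none}
No monotone coupling of $X$ and $Y$ is invariant.
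\end{Proposition}

\begin{proof}
Suppose that $(X^*,Y^*)$ is an invariant monotone coupling. For $s\in\{a,b,c\}$, let
\[
A_s:=\{o\in X^*,\ s\in Y^*\},\qquad B_s:=\{s\in X^*,\ o\in Y^*\}.
\]
Left multiplication by $s$ exchanges $o$ and $s$, so $\P(A_s)=\P(B_s)$. If either event occurs, then $o,s\in Y^*$ by monotonicity. If both occur, then $o,s\in X^*$. Hence (ii) and (iii) give
\[
2\P(A_s)=\P(A_s\cup B_s)+\P(A_s\cap B_s)\le p+2q^2 .
\]
If $o\in X^*$, then $o\in Y^*$, so by (i) one of $A_a,A_b,A_c$ occurs. Therefore
\begin{equation}\label{e.main}
2\P(o\in X^*)\le 3p+6q^2 .
\end{equation}
The left side equals $4p-2p^2$, and the right side is less than $3p+24p^2$ because $q<2p$. This forces $p>\frac1{26}$, a contradiction.
\end{proof}

\begin{Remark}
The identity $\P(A_s)=\P(B_s)$ is all that remains of the mass transport in \cite{Mester}, and (i) is the counterpart of Remark 4.1 there. In fact, if we keep only one of the $n$ symbols in Mester's set-valued example, we obtain $X$ and $Y$ with $p=1/n$. So each of his symbols carries the obstruction by itself.
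\end{Remark}

\section{Independent layers on $T_3\cart C_n$}\label{s.layers}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take independent copies $(X_j,Y_j)$, $j\in\Z_n$, of the pair from Section~\ref{s.root}, and set
\[
\bar X:=\{(v,j):v\in X_j\},\qquad \bar Y:=\{(v,j):v\in Y_j\}.
\]
Then $\bar X\subset\bar Y$. Each of the two sets is invariant under $\Z_2^{*3}\times\Z_n$, because its layers are i.i.d.\ with a $\Z_2^{*3}$-invariant law. An invariant monotone coupling of $\bar X$ and $\bar Y$ would restrict on the layer $T_3\times\{0\}$ to an invariant monotone coupling of $X$ and $Y$, contrary to Proposition~\ref{p.none}.
\end{proof}

The proof is now complete. We close with three by-products, each showing that some extra hypothesis does not make the answer to Question~\ref{q.main} positive.

\medskip\noindent\emph{Finite dependence and finite energy.}
Mester notes that his example is finitely dependent, with a range depending on $n$, and that a small perturbation gives it uniform finite energy. Ours has the same features. The set $\bar X$ is i.i.d., and $\bar Y$ is $2$-dependent for every $n$, since vertex sets at distance at least $2$ touch disjoint sets of edges.

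Now overwrite each label by a fair coin, independently with probability $\varepsilon$, using the same noise for $\bar X$ and $\bar Y$. This preserves invariance, the dependence properties and the inclusion. The conditional probability of a label given all the others now lies in $[\varepsilon/2,1-\varepsilon/2]$. If the perturbed sets had invariant monotone couplings along a sequence $\varepsilon\to0$, a subsequential weak limit would be such a coupling of $\bar X$ and $\bar Y$. So they have none for all small $\varepsilon$.

\medskip\noindent\emph{Domination of i.i.d.\ processes.}
Let $p_{\rm st}(Y)$ be the supremum of those $r$ for which $\Ber(V,r)$ can be coupled to lie inside $Y$, and let $p_{\rm inv}(Y)$ be the same supremum with the coupling required to be invariant. Ray and Spinka \cite[Section 5.3]{RS} leave open whether these two numbers can differ for an invariant process. They do for our $Y$. An invariant coupling with $r>q$ could be thinned to one with $r=q$, which we have excluded. For $r\le q$ the derivation of \eqref{e.main} is unchanged. Thus
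\[
p_{\rm inv}(Y)\le\tfrac32p+3q^2<q\le p_{\rm st}(Y).
\]
In \cite{RS} invariance refers to all graph automorphisms. The conclusion holds in that sense as well, since $Y$ is invariant under all automorphisms of $T_3$ and the requirement on couplings only becomes stronger.

\medskip\noindent\emph{Other groups.}
The same low-density count shows that the amenable Cayley graphs are the only ones on which the answer is positive. Here we use Hall's theorem in the form proved in \cite{Hall}: an indexed family of finite sets has distinct representatives if, for every finite $k$, any $k$ of its members together contain at least $k$ elements.

\begin{Proposition}
Every nonamenable Cayley graph carries two invariant random sets that have a monotone coupling but no invariant monotone coupling.
\end{Proposition}

\begin{proof}
By nonamenability, adding its neighbors to a finite set multiplies its size by at least a fixed constant greater than $1$. So a large enough ball $F=F^{-1}$ around $o$ satisfies $|AF|\ge2|A|$ for all finite $A\subset V$. Hall's theorem, applied with each set $vF$ listed twice, yields pairwise disjoint two-element sets $D(v)\subset vF$. Let $\eta$ be a $\Ber(V,p)$ set, and put
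\[
X:=\{v:D(v)\cap\eta\ne\varnothing\},\qquad Y:=\{v:vF\cap\eta\ne\varnothing\}.
\]
As before, $X\subset Y$, the set $Y$ is invariant, and $X$ is $\Ber(V,q)$ with $q=2p-p^2$.

Suppose that $(X^*,Y^*)$ is an invariant monotone coupling. Given this pair, sample $\eta^*$ from the conditional law of $\eta$ given $Y=Y^*$. That conditional law is almost surely equivariant because $(\eta,Y)$ is invariant, so $(X^*,\eta^*)$ is invariant. Moreover, $\eta^*$ meets $F$ whenever $o\in X^*$. With $N:=|X^*\cap F|$, the inequality $N\le1+\binom N2$ gives
\begin{align*}
q&\le\sum_{s\in F}\P(o\in X^*,\ s\in\eta^*)
  =\sum_{s\in F}\P(s^{-1}\in X^*,\ o\in\eta^*)\\
 &=\E\bigl[N\mathbf 1_{\{o\in\eta^*\}}\bigr]
  \le p+\binom{|F|}{2}q^2 .
\end{align*}
This is false when $p$ is small enough.
\end{proof}

\end{document}
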